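\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}

\title[Triangular matrices and the completion problem]{Triangular Matrices Give a Continuous Inverse Algebra Whose Completion Is Not One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Neeb's question of 2006, whether continuous inverse algebras (CIAs) are stable under completion, was answered negatively by Han in August 2026. Han's counterexample is metrizable and locally $m$-convex, and it rests on Dixon's theorem that a semisimple Banach algebra can have a dense nil subalgebra. We give a short proof of Han's theorem, at full strength, which uses neither Dixon's theorem nor any substitute for it.

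Our algebra consists of triangular block-diagonal matrices with constant diagonal, and its topology measures exponential decay away from the diagonal. Its completion contains Kakutani's weighted shift $t$. The first row of the inverse matrix of $1-\lambda t$ can be written down, and it decays too slowly whenever $\lambda\ne0$. Hence a whole complex line through $1$ contains no other unit of the completion.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Continuous inverse algebras and their completions}

A \emph{continuous inverse algebra} (CIA) is a unital locally convex algebra in which the units form an open set and inversion is continuous. These are the conditions that make the unit group a Lie group modelled on the algebra. An algebra is \emph{locally $m$-convex} if submultiplicative seminorms define its topology. In that class inversion is always continuous, so only openness of the unit group is at stake when one passes to the completion.

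\subsection{The problem and its first solution}

Whether the completion of a CIA is a CIA was asked by Neeb \cite[Problem~VIII.1]{Neeb}, and again by Gl\"ockner and Neeb \cite[Problem~10.6.6]{GN}, who showed that it is so for commutative algebras \cite[Proposition~10.6.10]{GN}.

Han \cite{Han} found a counterexample, and his is the only proof we know of. It quotes from Dixon \cite{Dixon} a nonzero semisimple Banach algebra $C$ with a dense nil subalgebra $N$. It then unitizes the finitely supported sequences in $N$ and identifies the completion with $\C1\oplus C^{\mathbb N}$. The theory of the Jacobson radical provides a nonunit $1+z$, and moving $z$ to ever later coordinates produces nonunits that tend to $1$.

\subsection{Main theorem}

We prove the following statement, which is \cite[Theorem~1.1]{Han}, with a different example.

\begin{theorem}[Han's counterexample theorem]\label{thm:main}
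There is a complex CIA $B$, Hausdorff, metrizable and locally $m$-convex, such that
\begin{enumerate}
\item[(i)] its Hausdorff completion $\widehat B$ is a locally $m$-convex Fr\'echet algebra;
\item[(ii)] inversion is continuous on $\widehat B^{\times}$;
\item[(iii)] $\widehat B^{\times}$ is not open in $\widehat B$.
\end{enumerate}
In particular, $\widehat B$ is not a CIA.
\end{theorem}

The proof needs no existence theorem, radical theory, spectral radius formula or product of algebras. It also gives more than (iii): the topology is defined by norms, and there is one explicit $t\in\widehat B$ with
\[
1-\lambda t\notin\widehat B^{\times}\qquad\text{for every }\lambda\in\C\setminus\{0\}.
\]

\subsection{The construction and its sources}

We keep one idea from \cite{Han}: the units of $\C1\oplus N$, with $N$ nil, are the elements with nonzero scalar part. Our $N$ is a union of algebras of strictly upper triangular matrices with diagonal blocks of size $2^k$.

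The element $t$ is the shift with weights $1,\frac12,1,\frac14,1,\frac12,1,\frac18,\dots$. Up to the choice of constants this is Kakutani's example of a norm limit of nilpotent operators with positive spectral radius \cite[pp.~282--283]{Rickart}. Nil algebras of operators whose closure is not radical are also known; see \cite{HNRRR}. Weighted row-sum norms are a standard device for measuring off-diagonal decay; see \cite{GL}. The continuity of inversion in locally $m$-convex algebras is classical \cite{Michael}. Everything we need from these sources is proved below.

What we add is the combination of the shift with the exponential weights $m^{j-i}$, for all $m$ at once. Changing $m$ has no effect on nilpotence, but it rescales $t$. So one element obstructs invertibility at every scale, and this replaces both Dixon's algebra and the passage to sequences.

Section~\ref{sec:ambient} sets up a complete algebra of matrices, and Section~\ref{sec:block} finds the CIA inside it. Section~\ref{sec:shift} treats the shift and finishes the proof. Section~\ref{sec:consequences} contains comments that the proof does not use.

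\section{The ambient matrix algebra}\label{sec:ambient}

We work inside one complete algebra, so that the completion of $B$ is simply its closure.

The upper triangular complex matrices $a=(a_{ij})_{i,j\ge0}$ form a unital associative algebra, since each entry of a product is a finite sum. Put
\[
p_m(a):=\sup_{i\ge0}\ \sum_{j\ge i}|a_{ij}|\,m^{j-i}\qquad(m=1,2,\dots).
\]
Let $A$ be the space of upper triangular matrices for which every $p_m(a)$ is finite, with the topology defined by the norms $p_m$.

\begin{proposition}[The ambient algebra]\label{prop:A}
The space $A$ is a unital locally $m$-convex Fr\'echet algebra, and inversion is continuous on $A^{\times}$.
\end{proposition}

\begin{proof}
We have $p_m(1)=1$. For $a,b\in A$ and every $i$,
\[
\sum_{l\ge i}|(ab)_{il}|\,m^{l-i}
\le\sum_{j\ge i}|a_{ij}|\,m^{j-i}\sum_{l\ge j}|b_{jl}|\,m^{l-j}
\le p_m(a)p_m(b).
\]
So $A$ is an algebra and each $p_m$ is submultiplicative.

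Each entry of a matrix is bounded by its norm $p_1$, so a Cauchy sequence $(a^{(r)})$ in $A$ has an entrywise limit $a$. Fatou's lemma, applied to each row, gives
\[
p_m(a-a^{(r)})\le\liminf_{s\to\infty}p_m(a^{(s)}-a^{(r)}).
\]
The right side is finite and tends to $0$ as $r\to\infty$. Hence $a\in A$ and $a^{(r)}\to a$.

Finally, let $a,b\in A^{\times}$ and $u:=b^{-1}-a^{-1}$. Then $u=(u+a^{-1})(a-b)a^{-1}$. Whenever $p_m(a-b)\,p_m(a^{-1})\le\frac12$, it follows that
\[
p_m(u)\le\tfrac12\,p_m(u)+p_m(a^{-1})^2\,p_m(a-b).
\]
Thus $p_m(u)\le2p_m(a^{-1})^2p_m(a-b)$, and inversion is continuous at $a$.
\end{proof}

By restriction, every subalgebra of $A$ containing $1$ is Hausdorff, metrizable and locally $m$-convex, and has continuous inversion on its own unit group.

\section{The block-diagonal algebra}\label{sec:block}

To get an open unit group, we cut the matrices into blocks of equal size.

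For $k\ge0$, the \emph{$k$-blocks} are the sets $\{i:q2^k\le i<(q+1)2^k\}$, $q=0,1,2,\dots$. Define
\[
N_k:=\{x\in A:\ x_{ij}=0\text{ unless $i<j$ and $i,j$ lie in the same $k$-block}\}.
\]
An element of $N_k$ is a direct sum of strictly upper triangular $2^k\times2^k$ matrices. Therefore $N_k$ is a subalgebra of $A$, and $x^{2^k}=0$ for $x\in N_k$. Each $k$-block lies in a $(k+1)$-block, so $N_k\subseteq N_{k+1}$. Hence
\[
B:=\C1\oplus\bigcup_{k\ge0}N_k
\]
is a subalgebra of $A$. We give it the subspace topology.

\begin{proposition}[The block-diagonal algebra is a CIA]\label{prop:B}
We have $B^{\times}=\{a\in B:a_{00}\ne0\}$, and $B$ is a Hausdorff metrizable locally $m$-convex CIA.
\end{proposition}

\begin{proof}
Write $a\in B$ as $a=\lambda1-x$ with $x\in N_k$, so that $\lambda=a_{00}$. If $\lambda=0$, then $a$ is nilpotent and is not a unit. If $\lambda\ne0$, then $a$ has the inverse
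\[
\sum_{r=0}^{2^k-1}\lambda^{-r-1}x^r\in B.
\]
Since $|a_{00}|\le p_1(a)$, the functional $a\mapsto a_{00}$ is continuous, so $B^{\times}$ is open. The other properties are inherited from $A$.
\end{proof}

\section{A line of nonunits in the completion}\label{sec:shift}

We now exhibit a limit of block-diagonal matrices whose weights are large enough on average to prevent invertibility.

For $n\ge1$, let $\nu(n)$ be the exponent of $2$ in $n$. Let $t$ be the matrix with
\[
t_{n-1,n}:=2^{-\nu(n)}\qquad(n\ge1)
\]
and all other entries zero. Then $p_m(t)=m$, so $t\in A$.

\begin{lemma}[Approximation by blocks]\label{lem:approx}
The matrix $t$ lies in the closure of $B$ in $A$.
\end{lemma}

\begin{proof}
Form $t^{(k)}$ from $t$ by replacing $t_{n-1,n}$ with $0$ whenever $2^k$ divides $n$. These are exactly the $n$ for which $n-1$ and $n$ lie in different $k$-blocks, so $t^{(k)}\in N_k$. The deleted entries are at most $2^{-k}$. Hence, for each $m$,
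\[
p_m(t-t^{(k)})\le m\,2^{-k}\longrightarrow0\qquad(k\to\infty).\qedhere
\]
\end{proof}

\begin{lemma}[Noninvertibility at every scale]\label{lem:nonunit}
If $\lambda\in\C\setminus\{0\}$, then $1-\lambda t\notin A^{\times}$.
\end{lemma}

\begin{proof}
Suppose that $b\in A$ satisfies $b(1-\lambda t)=1$. Row $0$ of this equation says
\[
b_{00}=1,\qquad b_{0n}=\lambda\,2^{-\nu(n)}\,b_{0,n-1}\quad(n\ge1).
\]
Counting the multiples of each $2^k$ among $1,\dots,n$ gives
\[
\nu(1)+\dots+\nu(n)=\sum_{k\ge1}\lfloor n/2^k\rfloor\le n.
\]
Therefore $|b_{0n}|\ge(|\lambda|/2)^n$. For an integer $m\ge2/|\lambda|$ we obtain
\[
p_m(b)\ge\sum_{n\ge0}\bigl(m|\lambda|/2\bigr)^n=\infty,
\]
which contradicts $b\in A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:B}, $B$ is a CIA of the required kind. Since $A$ is complete, $\widehat B$ is the closure of $B$ in $A$. This is a closed subalgebra containing $1$, so Proposition~\ref{prop:A} gives (i) and (ii).

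By Lemma~\ref{lem:approx}, $1-\lambda t\in\widehat B$ for all $\lambda$. For $\lambda\ne0$ this element has no inverse in $A$ by Lemma~\ref{lem:nonunit}, and hence none in $\widehat B$. As $1-\lambda t\to1$ for $\lambda\to0$, we get (iii).
\end{proof}

\section{Consequences and the source of the failure}\label{sec:consequences}

\subsection{The spectrum after completion}

The example shows how far spectra can grow under completion.

\begin{corollary}[From one point to the whole plane]
Every element of $B$ has a one-point spectrum in $B$, whereas the spectrum of $t$ in $\widehat B$ is $\C$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:B}, the spectrum of $a\in B$ is $\{a_{00}\}$. By Lemma~\ref{lem:nonunit}, the spectrum of $t$ contains every nonzero number. It contains $0$ because column $0$ of $t$ vanishes.
\end{proof}

\subsection{Where noncommutativity enters}

Put $s_k:=t^{(k+1)}-t^{(k)}$, so that $t=\sum_{k\ge0}s_k$. Each $s_k$ has square zero, because $\nu(n)\ne\nu(n+1)$ for all $n$. If the $s_k$ commuted, every product with a repeated factor would vanish. Instead, the $(0,n)$ entry of
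\[
s_{\nu(1)}s_{\nu(2)}\cdots s_{\nu(n)}=s_0s_1s_0s_2s_0s_1s_0\cdots s_{\nu(n)}
\]
is at least $2^{-n}$. This is the estimate behind Lemma~\ref{lem:nonunit}, and it is why the commutative theorem of \cite{GN} does not apply.

\begin{remark}[Real scalars]
Sections~\ref{sec:ambient}--\ref{sec:shift} apply unchanged to real matrices and real $\lambda$. So Theorem~\ref{thm:main} also holds for real algebras.
\end{remark}

\end{document}
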